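\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cV{\mathcal{V}}
\newcommand\Db{D^{\mathrm b}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\tB{\widetilde B}
\newcommand\tE{\widetilde E}

\DeclareMathOperator\HH{HH}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\RInd{RInd}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\diag{diag}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Phantoms without vector fields]{Products of projective spaces contain
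  no phantoms without vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We classify the admissible subcategories with solvable first Hochschild
  cohomology in the derived category of a product of projective spaces: they
  are generated by mutually orthogonal exceptional objects. In particular, no
  phantom with solvable first Hochschild cohomology, such as Krah's, occurs on
  such a product. We also show that the classification does not extend to the
  flag threefold.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over $\CC$, and let $\Db(X)$ be its
bounded derived category of coherent sheaves. A full triangulated subcategory
$\cA \subset \Db(X)$ is \emph{admissible} if its inclusion has both adjoints.
The simplest examples are generated by an \emph{exceptional object}, that is,
an object $E$ with $\Ext^*(E,E) = \CC$. At the other extreme are the
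\emph{phantoms}: non-zero admissible subcategories whose Grothendieck group
and Hochschild homology vanish. An exceptional collection that spans $K_0(X)$
is either full or has a phantom as its orthogonal complement.

Kuznetsov and Polishchuk \cite[Remark~1.7]{KP} raised the problem of excluding
phantoms on homogeneous spaces. The difficulty is that additive invariants
cannot distinguish a phantom from the zero category. The closest earlier work
is of two kinds:
\begin{itemize}
\item Phantoms were constructed on products of surfaces of general type
  \cite{GO}, on determinantal Barlow surfaces \cite{BBKS}, and by Krah on the
  blow-up of $\PP^2$ in ten general points \cite{Kra}. See \cite{KKL},
  \cite{MXY}, \cite{LS} for more recent examples.
\item Pirozhkov \cite{Pir} proved that there are no phantoms on del Pezzo
  surfaces, which include $\PP^2$ and $\PP^1 \times \PP^1$. Borisov and Kemboi
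  \cite{BK} treated further rational surfaces. These arguments restrict
  objects to an anticanonical curve, and so are specific to dimension $2$.
\end{itemize}

For an admissible subcategory $\cA$, the part of vector fields is played by
the first Hochschild cohomology group $\HH^1(\cA)$. It is a finite-dimensional
Lie algebra under the Gerstenhaber bracket, and it depends only on $\cA$ as a
dg category. If $\cA \subset \Db(Y)$ is the orthogonal complement of an
exceptional collection of height at least $3$, then
\[\HH^1(\cA) \cong H^0(Y,T_Y) \oplus H^1(Y,\cO_Y)\]
by \cite[Theorem~3.3]{Kuz}. This applies to the phantoms of \cite{BBKS} and
\cite{Kra}, which therefore have $\HH^1(\cA) = 0$.

We exclude all phantoms of this kind from products of projective spaces, with
any number of factors of any dimensions. This follows from a dichotomy for
arbitrary admissible subcategories.

\begin{theorem*}
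  Let $X = \PP^{\ell_1-1} \times \dots \times \PP^{\ell_r-1}$ over $\CC$, with
  $\ell_1, \dots, \ell_r \ge 2$, and let $\cA \subset \Db(X)$ be an admissible
  subcategory. Then exactly one of the following holds:
  \begin{itemize}
  \item $\cA$ is generated by exceptional objects $E_1, \dots, E_n$, for some
    $n \ge 0$, with $\Ext^*(E_i,E_j) = 0$ for all $i \ne j$,
  \item $\HH^1(\cA)$ has a Lie subalgebra isomorphic to $\fsl_{\ell_s}$ for
    some $s$.
  \end{itemize}
  In particular, $\Db(X)$ contains no phantom $\cA$ with $\HH^1(\cA)$ solvable.
\end{theorem*}

Thus the Barlow and Krah phantoms embed in no product of projective spaces.
Moreover, an arbitrary phantom $\cA$ can embed in $\Db(\PP^n)$ only if
$n^2+2n \le \dim \HH^1(\cA)$, hence only for finitely many $n$.

This is only a partial answer to the problem of Kuznetsov and Polishchuk for
these varieties. We do not classify the subcategories in the second case of
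the theorem, and we do not claim that there are no phantoms among them.

In Lemma~\ref{lem:weight_zero}, we reduce the theorem to a statement about
torus-equivariant objects whose self-extensions all have weight zero.
Section~\ref{sec:strategy} turns this into the non-degeneracy of a trace form,
which we prove in Section~\ref{sec:proof}. The main point is that such an
object is automatically equivariant for a quantum group at a root of unity,
which acts on the ordinary, commutative coordinate ring of $X$.

In Section~\ref{sec:flag}, we give an admissible subcategory on a homogeneous
threefold that satisfies neither alternative.

\section{Preliminaries}\label{sec:preliminaries}

We first translate our problem into one about graded modules, and then collect
what we need about quantum groups. Throughout, $X$ is as in the theorem. A
\emph{thick} subcategory is a full triangulated subcategory closed under
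direct summands. An object \emph{generates} $\cA$ if $\cA$ is the smallest
thick subcategory containing it.

\medskip

Let $S = \bigoplus_{m \in \ZZ^r} S_m$, with $S_m = H^0(X,\cO(m))$, be the
multihomogeneous coordinate ring of $X$, and let $V_s \subset S$ be the space
of linear forms on the $s$-th factor. The group $G = \prod_s \GL_{\ell_s}$
acts on $S$ and on $X$. Let $T \subset G$ be the diagonal torus, $\Lambda$ its
character lattice, and $\fg = \bigoplus_s \fsl_{\ell_s}$. The words
\emph{graded} and \emph{weight} will refer to $\Lambda$, and \emph{degree} to
the cohomological degree.

Put $I = \prod_s \{0, \dots, \ell_s-1\}$. The \emph{Beilinson algebra} $B$ has
orthogonal idempotents $e_i$, for $i \in I$, with $e_iBe_j = S_{i-j}$ and with
multiplication induced from $S$. We write $B = B_0 \oplus B_+$, where $B_0$ is
spanned by the $e_i$ and $B_+ = \bigoplus_{i \ne j} e_iBe_j$. By \cite{Bei},
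the functor
\[E \mapsto \bigoplus_{i \in I} R\Gamma(X,E(i))\]
is an equivalence from $\Db(X)$ to the bounded derived category of
finite-dimensional left $B$-modules. We identify these two categories.

\begin{lemma}\label{lem:generator}
  Every admissible subcategory $\cA \subset \Db(X)$ is generated by a bounded
  $G$-equivariant complex of finitely generated projective $B$-modules.
\end{lemma}

\begin{proof}
  Admissible subcategories are preserved by connected algebraic groups of
  automorphisms; see \cite{KO} and \cite[Proposition~2.32]{Pir}. A
  semiorthogonal decomposition preserved by a reductive group lifts to the
  equivariant derived category \cite{Ela}. Hence the $\cA$-component of the
  equivariant bundle $\bigoplus_{i \in I} \cO(-i)$ is equivariant. It
  generates $\cA$ because this bundle generates $\Db(X)$. Its reduced bar
  resolution relative to $B_0$ is a complex of the required kind.
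\end{proof}

\begin{lemma}\label{lem:weight_zero}
  Suppose that $\HH^1(\cA)$ contains none of the Lie algebras $\fsl_{\ell_s}$.
  Then $\cA$ is generated by a bounded complex $E$ of finite-dimensional
  graded $B$-modules such that $\Ext^*_B(E,E)$ is concentrated in weight zero.
\end{lemma}

\begin{proof}
  Start with a generator $E$ as in Lemma~\ref{lem:generator}. Let $R$ be the
  dg algebra $\End_B(E)$, and let $A = H^*(R)$. Then $\Lie G$ acts on $R$ by
  derivations, which gives a homomorphism of Lie algebras
  \[\Lie G \to \HH^1(R) \cong \HH^1(\cA).\]
  By assumption, it vanishes on every simple factor of $\fg$. A derivation of
  $R$ that is a Hochschild coboundary is homotopic to the commutator with a
  closed element of degree $0$. So every element of $\fg$ acts on $A$ by an
  inner derivation.

  An element $\xi$ of the centre of $\Lie G$ acts on $B$ as $[b,-]$ for some
  $b \in B_0$. Then $\xi-b$ is a $B$-linear endomorphism of the complex $E$,
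  and $\xi$ acts on $R$ as $[\xi-b,-]$. Altogether, every $\xi \in \Lie T$
  acts on $A$ as $[a_\xi,-]$ for some $a_\xi \in A^0$. This derivation
  preserves weights, so we may replace $a_\xi$ by its component of weight
  zero. It kills the elements of weight zero, so $a_\xi$ commutes with them.

  Now write $E = \bigoplus_\alpha E_\alpha$ as a sum of indecomposable objects
  in the derived category of graded modules. Each $a_\xi$ preserves the
  summands. Since the algebra of endomorphisms of $E_\alpha$ of weight and
  degree zero is local, $a_\xi$ acts on $E_\alpha$ as a scalar plus a
  nilpotent endomorphism. Letting $\xi$ run through a basis of $\Lie T$, these
  scalars define $\lambda_\alpha \in \Lambda \otimes \CC$ such that all
  weights of $\Ext_B^*(E_\alpha,E_\beta)$ are equal to
  $\lambda_\beta-\lambda_\alpha$.

  In particular, this space vanishes unless $\lambda_\alpha$ and
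  $\lambda_\beta$ lie in the same coset of $\Lambda$. Subtracting a fixed
  representative of each coset, we may assume that all $\lambda_\alpha$ lie in
  $\Lambda$. Shifting the weights of each $E_\alpha$ by $-\lambda_\alpha$ then
  gives the required generator.
\end{proof}

\medskip

Let $\ell \ge 2$, and let $q$ be a primitive $\ell$-th root of unity. The
quantum general linear group of Dipper and Donkin \cite{DD} is the Hopf
algebra $\cO_q(\GL_\ell)$ obtained by inverting the quantum determinant in the
algebra with generators $c_{ij}$, for $1 \le i,j \le \ell$, and relations
\begin{equation}\label{eq:relations}
  \begin{aligned}
    c_{ia}c_{ib} &= c_{ib}c_{ia},\\
    c_{ja}c_{ib} &= q\,c_{ib}c_{ja} && (i<j,\ a \le b),\\
    c_{jb}c_{ia} &= c_{ia}c_{jb}+(q-1)c_{ib}c_{ja} && (i<j,\ a<b).
  \end{aligned}
\end{equation}
Its coproduct is $c_{ij} \mapsto \sum_k c_{ik} \otimes c_{kj}$, and the square
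of its antipode is $c_{ij} \mapsto q^{j-i}c_{ij}$. Setting $c_{ij} = 0$ for
$i<j$ gives its \emph{Borel quotient}. The relations \eqref{eq:relations} show
that $x_j \mapsto \sum_i x_i \otimes c_{ij}$ makes the \emph{commutative} ring
$\CC[x_1, \dots, x_\ell]$ a right comodule algebra. Let $V$ be the comodule of
linear forms. We use the following facts about finite-dimensional comodules;
see \cite{DD}, \cite{Don96}, \cite{Don98}.
\begin{itemize}
\item[(Q1)] The comodule $V$ is simple. For $m<\ell$, the comodule of forms of
  degree $m$ is a direct summand of $V^{\otimes m}$.
\item[(Q2)] On bounded derived categories, restriction to the Borel quotient
  has a right adjoint $\RInd$. We have $\RInd\CC \cong \CC$ (Kempf vanishing)
  and $\RInd(Y \otimes V) \cong (\RInd Y) \otimes V$ (the tensor identity).
\item[(Q3)] The \emph{tilting comodules} include $\CC$ and $V$, and are closed
  under direct sums, direct summands and tensor products. Their bounded
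  homotopy category is equivalent to the bounded derived category of all
  finite-dimensional comodules.
\end{itemize}

For each $s$, we fix a primitive $\ell_s$-th root of unity $q_s$. Let $O$ be
the tensor product of the Hopf algebras $\cO_{q_s}(\GL_{\ell_s})$, and let $H$
be the tensor product of their Borel quotients. By the K\"unneth formula, (Q2)
and (Q3) hold for $O$, $H$ and each $V_s$, where the tilting $O$-comodules are
the direct sums of exterior products of tilting comodules. The ring $S$ is an
$H$-comodule algebra. Hence so is $B$, with each $e_i$ coinvariant.

Recording the row and column indices of a monomial in the $c_{ij}$ gives a
decomposition $H = \bigoplus_{\mu,\nu \in \Lambda} H_{\mu,\nu}$ into
finite-dimensional spaces. Let $\Gamma \subset \Lambda$ be the monoid
generated by the roots $\epsilon_i-\epsilon_j$ with $i>j$, in all factors.
Then $H_{\mu,\nu} = 0$ unless $\mu-\nu \in \Gamma$. The space $H_{\mu,\mu}$ is
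spanned by a group-like element $\chi_\mu$, a Laurent monomial in the
$c_{ii}$. Every $H$-comodule $M$ is graded, and its coaction maps $M_\nu$ into
$\bigoplus_\mu M_\mu \otimes H_{\mu,\nu}$. So every finite-dimensional
comodule is an iterated extension of the one-dimensional comodules $\CC_\mu$
defined by the $\chi_\mu$.

For a finite-dimensional comodule $M$ over $O$ or $H$, let $M^\vee$ be the
dual space, with the coaction for which $M \otimes M^\vee \to \CC$ is
colinear. We regard $\Hom_\CC(M,M')$ as the comodule $M^\vee \otimes M'$. Then
the identity of $M$ is coinvariant, and the composition
$f \otimes g \mapsto g \circ f$ is colinear. Let
\[t = \bigl(\diag(q_s,q_s^2, \dots, q_s^{\ell_s})\bigr)_s \in T.\]
By the formula for the square of the antipode, the \emph{quantum trace}
\begin{equation}\label{eq:quantum_trace}
  M^\vee \otimes M \to \CC, \qquad f \mapsto \tr(t \circ f)
\end{equation}
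is colinear as well.

Let $\cV$ be the bounded derived category of finite-dimensional $H$-comodules.
Let $\cI \subset \cV$ be the thick subcategory generated by the comodules
$\CC_\mu \otimes V_s$, for all $\mu \in \Lambda$ and all $s$.

\begin{lemma}\label{lem:ideal}
  The subcategory $\cI$ is closed under tensoring with objects of $\cV$ on
  either side, and under $Y \mapsto Y^\vee$. It contains $e_iBe_j$ for all
  $i \ne j$.
\end{lemma}

\begin{proof}
  In the Borel quotient of $\cO_q(\GL_\ell)$, the relations
  \eqref{eq:relations} give
  \[c_{ij}c_{aa} = z_iz_j^{-1}c_{aa}c_{ij} \qquad (i \ge j),\]
  where $z_i = q$ for $i>a$ and $z_i = 1$ for $i \le a$. Rescaling the basis
  of $V_s$ therefore gives isomorphisms
  $V_s \otimes \CC_\mu \cong \CC_\mu \otimes V_s$. So $\cI$ is preserved by
  tensoring with $\CC_\mu$ on either side. As the $\CC_\mu$ generate $\cV$,
  the first claim follows. The second one holds since $Y^\vee$ is a direct
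  summand of $Y^\vee \otimes Y \otimes Y^\vee$.

  If $i \ne j$ and $e_iBe_j \ne 0$, then $e_iBe_j = S_m$ with $m \ne 0$ and
  $0 \le m_s < \ell_s$ for all $s$. By (Q1), this is a direct summand of
  $\bigotimes_s V_s^{\otimes m_s}$.
\end{proof}

The next lemma uses that the order of $q_s$ is exactly $\dim V_s$. The last
step of its proof is the standard argument with modules of quantum dimension
zero (cf.\ \cite{And}).

\begin{lemma}\label{lem:proper}
  If the cohomology of an object $Y \in \cI$ is concentrated in weight zero,
  then $Y = 0$.
\end{lemma}

\begin{proof}
  Represent $Y$ by a bounded complex of comodules. The weight spaces with
  weights in $\Gamma$ span a subcomplex of comodules $Y'$, and those with
  weights in $\Gamma \setminus \{0\}$ span a subcomplex of comodules $Y''$.
  Both $Y' \to Y$ and $Y' \to Y'/Y''$ are quasi-isomorphisms. Hence $Y$ is a
  direct sum of shifts of the trivial comodule $\CC$, and it suffices to show
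  that $\CC \notin \cI$.

  Suppose that $\CC \in \cI$. Applying $\RInd$ and using (Q2), we find that
  the trivial $O$-comodule lies in the thick subcategory generated by the
  objects $(\RInd\CC_\mu) \otimes V_s$. By (Q3), it is then a direct summand,
  in the homotopy category, of a bounded complex whose terms are direct sums
  of comodules $W \otimes V_s$ with $W$ tilting. So its identity map factors
  through the term of degree $0$. Hence there is a non-zero composition of
  $O$-colinear maps
  \[\CC \to W \otimes V_s \to \CC.\]

  The first map factors through the coevaluation
  $\CC \to V_s^\vee \otimes V_s$. We obtain a colinear functional on
  $V_s^\vee \otimes V_s$ that does not vanish on the identity of $V_s$. The
  colinear functionals form the space $\Hom(V_s,V_s^{\vee\vee})$, which has
  dimension at most $1$ since $V_s$ is simple. They are therefore multiples of
  \eqref{eq:quantum_trace}. But the quantum trace of the identity is
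  $q_s+q_s^2+\dots+q_s^{\ell_s} = 0$, a contradiction.
\end{proof}

\section{Strategy}\label{sec:strategy}

In view of Lemma~\ref{lem:weight_zero}, we consider a bounded complex $E$ of
finite-dimensional graded $B$-modules such that
\begin{equation}\label{eq:hypothesis}
  A = \Ext_B^*(E,E) \text{ is concentrated in weight zero.}
\end{equation}
We want to show that the algebra $A$ is semisimple.

The algebra $A$ acts on the cohomology $H^*(E)$ of the complex of $B$-modules
$E$, and so does $t \in T$, by means of the grading. We define a linear form
$\tau: A \to \CC$ by
\[\tau(a) = \sum_{n \in \ZZ} (-1)^n \tr\bigl(t \circ a \mid H^n(E)\bigr)\]
for $a$ of degree $0$, and by $\tau(a) = 0$ for $a$ of any other degree.

Let $J$ be the Jacobson radical of the finite-dimensional algebra $A$. It is
nilpotent and homogeneous for the degree. By \eqref{eq:hypothesis}, every
$a \in A$ commutes with $t$. If $a \in J$ has degree $0$, then $t \circ a$ is
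therefore nilpotent, and $\tau(a) = 0$. So $\tau$ vanishes on the ideal $J$.
To prove that $J = 0$, it is now enough to show that the bilinear form
\begin{equation}\label{eq:form}
  A \times A \to \CC, \qquad (a,b) \mapsto \tau(ba)
\end{equation}
is non-degenerate.

The choice of $t$ goes back to Polishchuk \cite{Pol}, who studied exceptional
collections by evaluating equivariant Euler characteristics at roots of unity.
The trace of $t$ vanishes on $e_iBe_j$ for $i \ne j$, so that after this
evaluation $B$ cannot be told apart from the semisimple algebra $B_0$. Over
$B_0$, the analogue of \eqref{eq:form} is clearly non-degenerate. However, a
computation with characters says nothing about a phantom.

We will replace the vanishing of a character at $t$ by the stronger condition
of lying in $\cI$. This is in the spirit of Khovanov's use of Hopf algebras to
categorify roots of unity \cite{Kho}. There are two steps:
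\begin{itemize}
\item \emph{Lifting.} We equip $E$ with a coaction of $H$. The possible
  obstructions have non-zero weights, so \eqref{eq:hypothesis} removes them.
\item \emph{Comparison with $B_0$.} We realise \eqref{eq:form} by a morphism
  in $\cV$ whose cone lies in $\cI$. By \eqref{eq:hypothesis} again, the
  cohomology of this cone has weight zero, so it vanishes by
  Lemma~\ref{lem:proper}.
\end{itemize}

\section{Proof of the main result}\label{sec:proof}

A $B$-module $M$ is \emph{$H$-equivariant} if it is also an $H$-comodule and
the action $B \otimes M \to M$ is colinear. Such a module is in particular a
graded $B$-module. We write $M(\gamma)$ for the graded module obtained from
$M$ by adding $\gamma$ to all weights.

\begin{lemma}\label{lem:lift}
  If $E$ satisfies \eqref{eq:hypothesis}, then $E$ is isomorphic, in the
  derived category of graded $B$-modules, to a bounded complex of
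  finite-dimensional $H$-equivariant $B$-modules.
\end{lemma}

\begin{proof}
  We first describe equivariant modules as modules over an algebra. Let
  $U = \bigoplus_{\mu,\nu} H_{\mu,\nu}^*$, with the product dual to the
  coproduct of $H$. It has local units $1_\mu \in H_{\mu,\mu}^*$, and it acts
  on a comodule by $u \cdot m = \sum u(m_{(1)})m_{(0)}$, in Sweedler's
  notation. Let $\tB$ be the smash product of $B$ and $U$. This is the space
  $B \otimes U$, with the multiplication determined by
  \begin{equation}\label{eq:smash}
    u\,b = \sum b_{(0)}\,u^{b_{(1)}}, \qquad \text{where } u^h(x) = u(hx).
  \end{equation}
  We consider $\tB$-modules $M$ with $M = \bigoplus_\mu 1_\mu M$. The
  finite-dimensional ones are precisely the finite-dimensional $H$-equivariant
  $B$-modules. The modules over the subalgebra
  $\tB_0 = \bigoplus_\mu B \otimes 1_\mu$ are the graded $B$-modules.

  For $\gamma \in \Gamma$, let $|\gamma|$ be its height, i.e., the number of
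  terms when $\gamma$ is written as a sum of roots
  $\epsilon_{i+1}-\epsilon_i$. Let $F_p \subset \tB$ be the sum of the spaces
  $B \otimes H_{\mu,\nu}^*$ with $|\mu-\nu| \le p$, so that $F_0 = \tB_0$. If
  $b \in B$ has weight $\lambda$, its coaction is $b \otimes \chi_\lambda$
  plus terms in $B \otimes H_{\lambda+\gamma,\lambda}$ with
  $\gamma \in \Gamma \setminus \{0\}$. For $u \in H_{\mu,\nu}^*$ with
  $|\mu-\nu| = p$, formula \eqref{eq:smash} therefore gives
  \[u\,b \equiv b\,u^{\chi_\lambda} \pmod{F_{p-1}}.\]
  Here $u \mapsto u^{\chi_\lambda}$ is an isomorphism
  $H_{\mu,\nu}^* \to H_{\mu-\lambda,\nu-\lambda}^*$, and these isomorphisms
  are compatible with addition of the $\lambda$. Hence the $F_p$ are
  $\tB_0$-bimodules, and $F_p/F_{p-1}$ is a finite direct sum of the bimodules
  that induce the functors $M \mapsto M(\gamma)$ with $|\gamma| = p$.

  We now work in the unbounded derived categories of all modules over $\tB$
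  and $\tB_0$. Let $\Res$ be the restriction functor and
  $\Phi = \tB \otimes_{\tB_0} -$ its left adjoint. Let $\cL_0$ be the
  localising subcategory generated by the objects $E(\gamma)$ with
  $\gamma \in \Gamma \setminus \{0\}$, and let $\cL$ be the one generated by
  the corresponding objects $\Phi E(\gamma)$. The filtration $F_p$ shows that
  $\Res\cL \subset \cL_0$, and that the unit $E \to \Res\Phi E$ has its cone
  in $\cL_0$.

  As $B$ has finite global dimension, the objects $\Phi E(\gamma)$ are
  compact. Bousfield localisation gives an exact triangle
  \[L \to \Phi E \to \tE\]
  with $L \in \cL$ and $\tE$ in the right orthogonal $\cL^\perp$. The
  composition
  \[E \to \Res\Phi E \to \Res\tE\]
  has its cone in $\cL_0$, since both maps do. On the other hand, $\Res\tE$
  lies in $\cL_0^\perp$ by adjunction, and $E$ lies in $\cL_0^\perp$ by
  \eqref{eq:hypothesis}. So the cone vanishes, and $\Res\tE \cong E$.

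  It remains to make $\tE$ finite-dimensional. Regard $\tB$ as a linear
  category whose objects are the idempotents $e_i1_\mu$. Its morphism spaces
  are finite-dimensional. The existence of non-zero morphisms generates a
  partial order on its objects, and this order has finite intervals. The
  cohomology of $\tE$ is supported on finitely many objects, hence on a finite
  convex set $Z$ of objects. Passing to the subcomplex on the objects above
  $Z$, and then to its quotient on $Z$, does not change $\tE$ up to
  quasi-isomorphism. The result is a complex with finite-dimensional total
  cohomology over a finite-dimensional quotient algebra of $\tB$. It is
  therefore quasi-isomorphic to a bounded complex of finite-dimensional
  modules.
\end{proof}

\begin{lemma}\label{lem:non_degenerate}
  If $E$ satisfies \eqref{eq:hypothesis}, then the form \eqref{eq:form} is
  non-degenerate.
\end{lemma}

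\begin{proof}
  By Lemma~\ref{lem:lift}, we may assume that $E$ is a bounded complex of
  finite-dimensional $H$-equivariant modules. By the reduced bar resolution,
  $A$ is the cohomology of the total complex $C$ of
  \[C_p = \Hom_{B_0}\bigl(B_+^{\otimes p} \otimes E,\,E\bigr),
    \qquad p \ge 0,\]
  where the tensor products are taken over $B_0$. We have $C_p = 0$ for large
  $p$. Explicitly, $C_p$ is the direct sum of the complexes of comodules
  \[\bigl(e_{i_0}Be_{i_1} \otimes \dots \otimes e_{i_{p-1}}Be_{i_p} \otimes
    e_{i_p}E\bigr)^\vee \otimes e_{i_0}E\]
  over the strictly decreasing sequences $i_0 > \dots > i_p$ in $I$. The bar
  differentials are built from the multiplication of $B$ and its action on
  $E$, so they are colinear. Thus $C$ is an object of $\cV$.

  By Lemma~\ref{lem:ideal}, $C_p$ lies in $\cI$ for $p \ge 1$. So the
  projection
  \[\pi: C \to C_0 = \bigoplus_{i \in I} \End_\CC(e_iE)\]
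  has its cone in $\cI$, and so does its dual $\pi^\vee$. On cohomology, $\pi$
  induces the action of $A$ on $H^*(E)$.

  Composition, followed by the alternating sum of the quantum traces
  \eqref{eq:quantum_trace}, gives a colinear map of complexes
  $C_0 \otimes C_0 \to \CC$, with the usual Koszul signs. As $t$ is
  invertible, this pairing is perfect. It therefore defines an isomorphism
  $C_0 \cong C_0^\vee$ in $\cV$. The composition
  \[\beta: C \xrightarrow{\ \pi\ } C_0 \cong C_0^\vee
    \xrightarrow{\ \pi^\vee\ } C^\vee\]
  has its cone in $\cI$.

  By \eqref{eq:hypothesis}, the cohomology of both $C$ and $C^\vee$ is
  concentrated in weight zero. The same is then true for the cone of $\beta$,
  so $\beta$ is an isomorphism by Lemma~\ref{lem:proper}. Up to signs
  depending only on degrees, the map that $\beta$ induces from $A$ to its dual
  is the one given by \eqref{eq:form}.
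\end{proof}

We can now prove the theorem. Suppose that $\HH^1(\cA)$ contains none of the
$\fsl_{\ell_s}$. By Lemma~\ref{lem:weight_zero}, $\cA$ has a generator $E$
satisfying \eqref{eq:hypothesis}. By Lemma~\ref{lem:non_degenerate} and
Section~\ref{sec:strategy}, the radical of $A = \Ext^*(E,E)$ is zero.

Decompose $E$ into indecomposable objects of $\Db(X)$. Every non-invertible
morphism from one summand to a shift of a summand lies in the radical of $A$,
and hence is zero. A non-zero bounded complex is not isomorphic to a
non-trivial shift of itself, so each summand is exceptional. Any two summands
are either orthogonal in both directions or shifts of each other. Keeping one
summand from each class of shifts, we obtain generators $E_1, \dots, E_n$ of
$\cA$ as in the first case of the theorem.

Conversely, in the first case $\cA$ is the bounded derived category of the
algebra $\CC^n$. Then $\HH^1(\cA) = 0$, so the two cases exclude each other.
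Moreover $K_0(\cA) \cong \ZZ^n$, so $\cA$ is not a phantom. As a solvable Lie
algebra contains no $\fsl_{\ell_s}$, the last assertion of the theorem
follows.

\section{An admissible subcategory on the flag threefold}\label{sec:flag}

Let $F \subset \PP^2 \times \PP^2$ be the smooth divisor of bidegree $(1,1)$
defined by
\[F: x_0y_0+x_1y_1+x_2y_2 = 0.\]
This is the variety of complete flags in $\CC^3$, and both projections
$p_1,p_2: F \to \PP^2$ are $\PP^1$-bundles. We show that the dichotomy of our
theorem fails on $F$, so that it does not follow from homogeneity alone.

\medskip

We have $\omega_F = \cO(-2,-2)$, so the relative canonical bundle of $p_1$ is
$L = \cO(1,-2)$. Thus $Rp_{1*}L = \cO[-1]$, and
\[\Ext^*(\cO,L) = \CC[-1].\]
The bundle $L^{-1} = \cO(-1,2)$ has degree $-1$ on the fibres of $p_2$, so
\[\Ext^*(L,\cO) = 0.\]
Hence $(\cO,L[1])$ is an exceptional pair. The admissible subcategory $\cA$
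that it generates is the bounded derived category of the quiver
$\bullet \to \bullet$.

\medskip

Every derivation of the path algebra of this quiver is inner, so
$\HH^1(\cA) = 0$. But the Euler form of $\cA$ is not symmetric, so $\cA$ is
not generated by mutually orthogonal exceptional objects.

\end{document}
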